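# Completeness of optimised Gaussians and convergence of the variational approach to Bogoliubov excitations of dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled-Gaussian ansatz of Kreibich, Main and Wunner for axially symmetric condensates as the number of Gaussians grows. We prove that Gaussians optimised for the stationary state alone become complete for every angular momentum and parity. For dipolar condensates this holds in every non-spherical trap, apart from an explicit countable set of pairs of aspect ratio and chemical potential. There is no exception for aspect ratios above 4. The variational method therefore recovers all Bogoliubov frequencies and eigenfunctions, including the unstable rotons, and produces no spurious modes. For the axisymmetric even modes alone, an explicit residual term in the Jacobian must be deleted or suitably bounded. With the widths frozen, the nonlinear dynamics converges as well.

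## 1. Introduction

Coupled Gaussians offer an alternative to solving the Gross-Pitaevskii equation (GPE) and the Bogoliubov-de Gennes equations (BDGE) on a grid. In the approach of Rau *et al* [1], the time-dependent variational principle (TDVP) gives equations of motion for the parameters, and the frequencies are read off from the Jacobian at a fixed point. Kreibich, Main and Wunner extended the ansatz to arbitrary angular momenta, first for spherical [2] and then for axial symmetry [3]. In [3] they found numerically that the lowest one or two modes of each symmetry are reproduced well. Higher modes deviated, and the angular roton instabilities of dipolar condensates [4] were obtained only approximately.

It is not evident that more Gaussians remove these errors. The widths are determined by the stationary state, and the excitations have to use the same widths. Error analyses for the BDGE, such as [5], start from a basis known to be complete. Completeness and convergence results for Gaussians [6, 7] concern exponents that are prescribed or satisfy a Müntz-type condition. The geometric theory of the linearised TDVP [8] describes the Jacobian on a given manifold, but does not show that the tangent spaces of optimised Gaussians fill the Hilbert space. We know of no convergence result for the dipolar method of [3].

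The purpose of this work is to prove one. Gaussians are exponentials in the variables $\rho^2$ and $z^2$, so their span is invariant under translations of these variables. A span that approximates the condensate therefore approximates all its translates. We show that the interaction makes these translates complete. In the dipolar case the cause is the algebraic tail of the mean field. The notion behind this argument, that of a cyclic vector of the backward shift, is classical [9]. What is new is its use for optimised widths and the proof that the condensate is such a vector.

In Sec. 2 we state and prove the results on completeness and excitations. Sec. 3 treats the dynamics, and Sec. 4 lists what remains open. Auxiliary estimates and the calculation of the Jacobian are in the appendices. No numerical results are used.

## 2. Stability and excitations

In oscillator units, with time $\tau$, the GPE is

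$$
i\partial_\tau\Psi=\big(H_0+\Phi[|\Psi|^2]\big)\Psi,\qquad H_0=-\tfrac12\Delta+\tfrac12(\rho^2+\lambda^2z^2),\tag{1}
$$

where $\Phi[f]=gf+D\,K*f$ and $K=(\rho^2-2z^2)/r^5$. The particle number is absorbed in $g$ and $D$, and $N$ will denote the number of Gaussians. The energy is $E(\varphi)=\langle\varphi,H_0\varphi\rangle+\frac12\langle|\varphi|^2,\Phi[|\varphi|^2]\rangle$.

Let $\Sigma$ be the space with norm $\|f\|_\Sigma^2=\langle f,H_0f\rangle$. It embeds compactly in $L^2$ and $L^4$. Norms without a subscript are $L^2$ norms. Since $\Phi$ is a bounded Fourier multiplier, we have, for every $\delta>0$,

$$
|\langle f_1f_2,\Phi[f_3f_4]\rangle|\le C\prod_i\|f_i\|_4,\qquad \|f\|_4^2\le\delta\|f\|_\Sigma^2+C_\delta\|f\|^2.\tag{2}
$$

Throughout, $\psi\in\Sigma$ is a normalised stationary state with chemical potential $\mu$ that is positive, axisymmetric and even in $z$. It need not be stable. We put

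$$
s=\rho^2,\qquad t=z^2,\qquad \psi=F(s,t),\qquad \alpha=\frac{\mu-1-\lambda/2}{2\min(1,\lambda)},
$$

and write $Q=[0,\infty)^2$. We assume one of the following.

**(S)** $D=0$, $g\ne0$, and $\lambda$ is irrational.

**(D)** $D\neq0$ and $\lambda\ne1$. If $\alpha$ is an integer, then also $\max(\lambda,1/\lambda)\neq 2i/(2i-3)$ for all integers $2\le i\le\alpha$.

The last restriction is empty for $\lambda>4$. Both systems of [3], $(\lambda,D)=(\sqrt8,0)$ and $(7,30)$, are thus included at every scattering length, except for the ideal gas.

### 2.1. Exact treatment

For $m\in\mathbb Z$ and $p\in\{0,1\}$ let $Y_{m,p}=\rho^{|m|}e^{im\phi}z^p$. The *sector* $\Sigma_{m,p}\subset\Sigma$ consists of the functions with angular momentum $m$ and parity $(-1)^p$.

For normalised $\varphi$ put $H_\varphi=H_0+\Phi[|\varphi|^2]$ and $\mu_\varphi=\langle\varphi,H_\varphi\varphi\rangle$. On pairs $x=(u,v)$ define the Hermitian forms

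$$
\begin{aligned}
\mathfrak b_\varphi(x',x)&=\langle u',(H_\varphi-\mu_\varphi)u\rangle+\langle v',(H_\varphi-\mu_\varphi)v\rangle+\langle\bar\varphi u'+\varphi v',\Phi[\bar\varphi u+\varphi v]\rangle,\\
\mathfrak s(x',x)&=\langle u',u\rangle-\langle v',v\rangle .
\end{aligned}
$$

In the sector $(m,p)$, with $X=\Sigma_{m,p}\times\Sigma_{m,p}$, the BDGE read

$$
x\in X,\qquad \mathfrak b_\psi(x',x)=\omega\,\mathfrak s(x',x)\quad\text{for all }x'\in X.\tag{3}
$$

Non-real frequencies correspond to dynamical instabilities.

### 2.2. Variational approach

The ansatz of [3] is

$$
\Psi=\sum_{k=1}^N\Big(1+\sum_{0<|m|\le m_{\max}}\sum_{p=0,1}d^k_{m,p}Y_{m,p}\Big)e^{-a_ks-b_kt-\zeta_kz-\gamma_k},\tag{4}
$$

with complex parameters and $\operatorname{Re}a_k,\operatorname{Re}b_k>0$. The stationary state is approximated at $d=\zeta=0$ by a normalised sum

$$
\psi_N=\sum_k c_kG_k,\qquad G_k=e^{-a_ks-b_kt},
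$$

of at most $N$ distinct Gaussians with $c_k\ne0$. All parameters may change with $N$. Let

$$
V_N=\operatorname{span}\{G_k\},\qquad T_N=V_N+sV_N+tV_N .
$$

We call the sequence *admissible* if $\varepsilon_N=\|\psi_N-\psi\|_\Sigma=O(N^{-\infty})$, that is, if $\varepsilon_N$ decays faster than every power of $N$. Here $N$ may run through any infinite set of integers. Energy minimisation produces such sequences.

**Proposition 1.** *Suppose that*

$$E(\varphi)-E(\psi)\ge c\min_\vartheta\|e^{i\vartheta}\varphi-\psi\|_\Sigma^2$$

*on a neighbourhood of $\psi$ among the normalised, axisymmetric, even functions. Let $\psi_N$ minimise $E$ over the sums of at most $N$ Gaussians in this neighbourhood, exactly or up to $O(N^{-\infty})$. The parameters may be taken real or complex. Then, after a choice of phases, $\psi_N$ is admissible.*

*Proof.* Truncate the oscillator expansion of $\psi$ to $e^{-(s+\lambda t)/2}$ times a polynomial of degree below $\lfloor\sqrt N\rfloor$ in each of $s$ and $t$. As $\psi$ is a Schwartz function (Appendix A.1), the error in $\Sigma$ is $O(N^{-\infty})$. The truncation is a limit of finite differences of $e^{-as-bt}$ in $a$ and $b$, which involve at most $N$ real Gaussians. Since $E$ is locally Lipschitz, $E(\psi_N)-E(\psi)=O(N^{-\infty})$. ∎

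The hypothesis concerns axisymmetric perturbations only, so it allows angular roton instabilities.

Let $W_N=T_N$ in the sector $(0,0)$ and $W_N=V_N$ in all others. Put $X_N=Y_{m,p}W_N\times Y_{m,p}\overline{W_N}$. The *projected problem* is

$$
x\in X_N,\qquad \mathfrak b_{\psi_N}(x',x)=\omega\,\mathfrak s(x',x)\quad\text{for all }x'\in X_N.\tag{5}
$$

It is defined for every $\psi_N$. Appendix B identifies it with the eigenvalue problem of [3], as follows.

**Proposition 2.** *Let $\psi_N$ be a fixed point of the TDVP for (4). In every sector $(m,p)\neq(0,0)$ with $|m|\le m_{\max}$, the eigenvalue problem of the Jacobian is exactly (5), with eigenvalue $-i\omega$. In the sector $(0,0)$ a Hermitian form $\mathfrak c_N$, given in (B2), is added to $\mathfrak b_{\psi_N}$. This form is linear in the residual $(H_{\psi_N}-\mu_{\psi_N})\psi_N$ and vanishes if either argument lies in $V_N\times\overline{V_N}$.*

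We can now state the main results.

**Theorem 1.** *Assume (S) or (D), and let $\psi_N$ be admissible. Then for all $m,p$ and every $f\in\Sigma_{m,p}$,*

$$\operatorname{dist}_\Sigma(f,\,Y_{m,p}V_N)\to0 .$$

**Theorem 2.** *Under the same assumptions the following hold.*

1. *Let $\Omega\subset\mathbb C$ be a disc with no Bogoliubov frequency on its boundary. For all large $N$, and in all sectors at once, (5) and (3) have the same number of eigenvalues in $\Omega$, counted with algebraic multiplicity. The corresponding spectral projections converge in norm on $X$. In particular, eigenfunctions of simple frequencies converge in $\Sigma\times\Sigma$.*
2. *The growth rate $\max|\operatorname{Im}\omega|$ of (5) converges to that of (3), in each sector and over all sectors.*
3. *At fixed points, these statements hold for the unmodified Jacobian in all sectors other than $(0,0)$. In that sector they hold if $\mathfrak c_N$ is deleted. They also hold with $\mathfrak c_N$ retained if its norm $\theta_N$ on $\Sigma\times\Sigma$ satisfies $\limsup\theta_N<1$.*

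At local minima with respect to the complex parameters, $\limsup\theta_N\le1$ holds automatically (Appendix B).

We first reduce Theorem 1 to a property of $\psi$ alone. For functions on $Q$ write

$$
(k\star U)(\xi)=\int_Qk(\eta)\,U(\xi+\eta)\,d\eta .
$$

We call $F$ *cyclic* if $k=0$ is the only continuous, polynomially bounded function with $k\star F=0$ on $Q$. Secs. 2.3 and 2.4 prove that $F$ is cyclic under (S) and under (D).

*Proof of Theorem 1, given cyclicity.* Suppose the claim fails for $f$. Along a subsequence there are then unit vectors $h_N\in\Sigma_{m,p}$, orthogonal in $\Sigma$ to $Y_{m,p}V_N$, with $\langle h_N,f\rangle_\Sigma\ge c>0$. Passing to a further subsequence, $h_N\rightharpoonup h\neq0$.

Fix a nonzero $\chi\ge0$ in $C_c^\infty((0,1)^2)$. For $\eta\in Q$ put $\chi_\eta=Y_{m,p}\,\chi(\eta_1-s,\eta_2-t)$. This is a continuous function of $\eta$ with values in $\Sigma_{m,p}$, and its norm grows polynomially. Hence the functions $k_N(\eta)=\langle h_N,\chi_\eta\rangle_\Sigma$ obey a common polynomial bound and converge pointwise to $k(\eta)=\langle h,\chi_\eta\rangle_\Sigma$. With $\hat\chi$ the Laplace transform of $\chi$,

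$$
\int_Q\chi_\eta\,e^{-a\eta_1-b\eta_2}\,d\eta=\hat\chi(a,b)\,Y_{m,p}\,e^{-as-bt}.\tag{6}
$$

It follows that $\int_Qk_NU=0$ for all $U\in V_N$. Since $V_N$ is translation invariant, $k_N\star U=0$ for all $U\in V_N$.

By Lemma A3 there are $U_N\in V_N$ that tend to $F$ in every polynomially weighted $L^2(Q)$ norm. Passing to the limit in $k_N\star U_N=0$ gives $k\star F=0$, so $k=0$. By (6), $h$ is orthogonal to $Y_{m,p}e^{-as-bt}$ for all $a,b>0$. Differentiating at $(a,b)=(\frac12,\frac\lambda2)$ shows that $h$ is orthogonal to all oscillator eigenfunctions of the sector. Thus $h=0$, a contradiction. ∎

### 2.3. Results for the condensate with scattering interaction

We begin with notation used in both cases. Take $\lambda>1$; the case $\lambda<1$ is treated at the end of Sec. 2.4. Write

$$F=e_0A,\qquad e_0=e^{-(s+\lambda t)/2},$$

and let $\Phi$ now stand for the function $\Phi[\psi^2]$. Define

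$$
L_{d,d'}=-2s\partial_s^2-d\,\partial_s-2t\partial_t^2-d'\partial_t+2\mathcal E,\qquad \mathcal E=s\partial_s+\lambda t\partial_t .
$$

The stationary GPE becomes

$$
(L_{2,1}+\Phi-2\alpha)A=0,\tag{7}
$$

and we have

$$
\partial_sL_{d,d'}=(L_{d+2,d'}+2)\partial_s,\qquad\partial_tL_{d,d'}=(L_{d,d'+2}+2\lambda)\partial_t.\tag{8}
$$

We measure distance from the origin by the positive root $n(s,t)$ of $s/n+t/n^\lambda=1$. It is smooth on $Q\setminus\{0\}$ and satisfies

$$
n(Rs,R^\lambda t)=R\,n(s,t),\qquad n\le s+t\ \ (n\ge1),\qquad \lim_{R\to\infty}\frac{n(Rs,Rt)}R=s\ \ (s>0).
$$

Lemma A1 shows that $A\asymp n^\alpha$ for large $n$.

Suppose that $k\star F=0$ with $k\not\equiv0$. Then $\kappa=ke_0$ decays exponentially and

$$
\kappa\star A=0 .\tag{9}
$$

By Lemma A2, (9) forces rescaled limits of $A$ and of its derivatives to solve differential equations with constant coefficients. We show that they cannot.

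*Cyclicity under (S).* Here $\Phi=gF^2$ decays rapidly with all its derivatives. Differentiate (7), use (8), and apply Lemma A1 inductively. This gives

$$\partial_s^i\partial_t^jA=O(n^{\alpha-i-\lambda j}).$$

Along a sequence $R\to\infty$, the functions $R^{-\alpha}A(Rs,R^\lambda t)$ therefore converge with all derivatives, locally on $Q\setminus\{0\}$, to a positive function $A_\infty$. By (7), $\mathcal EA_\infty=\alpha A_\infty$.

Since $\lambda$ is irrational, the polynomial given by Lemma A2 with $w=\lambda$ is a monomial. So $\partial_s^i\partial_t^jA_\infty=0$ for some $i,j$. Thus $\partial_t^jA_\infty$ is a polynomial in $s$, and by scaling its coefficients are multiples of powers of $t$. Smoothness at $t=0$, $s>0$ makes these powers non-negative integers. Hence $A_\infty$ is a polynomial in $t$. The same argument at $s=0$, $t>0$ shows that it is a polynomial in both variables.

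On the two axes, $A_\infty$ is a positive multiple of $s^\alpha$ and of $t^{\alpha/\lambda}$. Both exponents must be integers, so $\alpha=0$. But the GPE gives $2\alpha\langle e_0,\psi\rangle=g\langle e_0,\psi^3\rangle\neq0$, a contradiction. ∎

Some hypothesis on the trap and the interaction is necessary. The ideal gas has the admissible sequence $\psi_N=\psi$, a single Gaussian. For $D=0$, $\lambda=1$ and radial $\psi$, the construction in Proposition 1, applied to radial oscillator functions, gives admissible sequences with $a_k=b_k$. Then $Y_{m,p}V_N$ contains only the total angular momentum $|m|+p$. Theorem 1 fails in both cases.

### 2.4. Results for the dipolar condensate

*Cyclicity under (D).* Assume (9). Put $A_J=\partial_t^JA$ and $j_*=3/(2(\lambda-1))$.

**Step 1: bounds.** By (7) and (8),

$$
\big(L_{2,1+2J}+\Phi-2(\alpha-\lambda J)\big)A_J=-\sum_{i=1}^J\binom Ji(\partial_t^i\Phi)\,A_{J-i}.\tag{10}
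$$

By (A1), $\partial_t^i\Phi=O(n^{-3/2-i})$. If $A_i=O(n^{\alpha-i})$ for all $i<J$, the right-hand side of (10) is $O(n^{\alpha-J-3/2})$. Lemma A1 then gives, by induction,

$$
A_J=O(n^{\alpha-J-(\lambda-1)/2})\quad(1\le J\le j_*),\qquad A_J=O(n^{\alpha-J-3/2})\quad(J>j_*).\tag{11}
$$

In particular, $A_J=o(n^{\alpha-J})$ for all $J\ge1$.

**Step 2: the limit along rays.** Fix an integer $J>\max(j_*,\alpha)$. Along a sequence $R\to\infty$,

$$
R^{-\alpha}A(Rs,Rt)\to A_\infty,\qquad R^{J+3/2-\alpha}A_J(Rs,Rt)\to U_\infty
$$

weak-$*$ on compact subsets of the open quadrant. By (11) and $A\asymp n^\alpha$, we have $\partial_tA_\infty=0$, $A_\infty\asymp s^\alpha$ and $|U_\infty|\le Cs^{\alpha-J-3/2}$.

Under this scaling $\Phi\to0$, and $L_{d,d'}-2\mathcal E$ acquires a factor $1/R$. So (7) gives $\mathcal EA_\infty=\alpha A_\infty$, and therefore $A_\infty=C_0s^\alpha$ with $C_0>0$. On the right of (10) only the term $i=J$ survives. By (A1),

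$$
2(\mathcal E-\alpha+\lambda J)U_\infty=-C_0D\,s^\alpha\,\partial_t^JK,\qquad K=\frac{s-2t}{(s+t)^{5/2}}.\tag{12}
$$

**Step 3: solution of (12).** In the cone $0<t<s/2$, equation (12) has at most one solution with the bound of Step 2. Indeed, the difference $h$ of two such solutions satisfies, for $R\le1$,

$$
|h(s,t)|=R^{\lambda J-\alpha}|h(Rs,R^\lambda t)|\le CR^{(\lambda-1)J-3/2}s^{\alpha-J-3/2}.
$$

The right-hand side tends to zero as $R\to0$, because $J>j_*$.

The binomial series gives

$$
K=\frac3{\Gamma(5/2)}\sum_{j\ge0}(-1)^j\,(j+\tfrac12)\,\Gamma(j+\tfrac32)\,s^{-3/2-j}\,\frac{t^j}{j!}.\tag{13}
$$

The operator $\mathcal E-\alpha+\lambda J$ multiplies $s^{\alpha-3/2-j}t^{j-J}$ by $(\lambda-1)(j-j_*)$. Solving (12) term by term yields a series that converges in the cone and obeys the required bound. Hence, with a nonzero constant $C_1$,

$$
U_\infty=C_1\sum_{j\ge J}f(j)\,\sigma_j(s)\,\frac{t^{j-J}}{(j-J)!},\qquad f(j)=\frac{(j+\frac12)\,\Gamma(j+\frac32)}{(j-j_*)\,\Gamma(j+\frac32-\alpha)}.\tag{14}
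$$

Here $\sigma_j(s)=(-1)^j\,\Gamma(j+\frac32-\alpha)\,s^{\alpha-3/2-j}$, so that $\sigma_j'=\sigma_{j+1}$.

**Step 4: the contradiction.** Differentiating (9) gives $\kappa\star A_J=0$. By Lemma A2 with $w=1$, a nonzero operator $\sum_{i=0}^qp_i\,\partial_s^{q-i}\partial_t^i$ annihilates $U_\infty$. Comparing powers of $t$ in (14), we obtain

$$
\sum_{i=0}^qp_i\,f(j+i)=0\tag{15}
$$

for all integers $j\ge J$. Divided by $f(j)$, the left-hand side is a rational function of $j$. So (15) holds identically for the meromorphic function $f$.

The poles of $f$ are real and bounded above. Suppose there is one. Let $j_0$ be the largest, and let $i_0$ be the least index with $p_{i_0}\neq0$. At $j=j_0-i_0$ exactly one term of (15) is singular, which is impossible. Hence $f$ is entire.

If $\alpha$ is not a non-negative integer, $f$ has a pole at $j=-\frac32$. If it is one, then

$$
f(j)=\frac{j+\frac12}{j-j_*}\prod_{i=1}^\alpha\Big(j+\frac32-i\Big).
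$$

This has a pole at $j_*>0$ unless $j_*=i-\frac32$ for some $2\le i\le\alpha$. That equality means $\lambda=2i/(2i-3)$, which (D) excludes. Hence $F$ is cyclic for $\lambda>1$.

For $\lambda<1$, choose units in which the axial frequency is 1, and let $s=z^2$, $t=\rho^2$. Then $\lambda$ is replaced by $1/\lambda>1$, and $L_{2,1}$ by $L_{1,2}$. The kernel becomes $(t-2s)(s+t)^{-5/2}$, whose expansion is (13) with $j+\frac12$ replaced by $-(j+1)$. The new factor vanishes neither at $-\frac32$ nor at $j_*$, so all steps here and in Sec. 2.3 apply unchanged. ∎

### 2.5. Frequencies and shape of Bogoliubov excitations

*Proof of Theorem 2.* We first locate the eigenvalues. By (2), uniformly in $N$ and in the sector,

$$
\mathfrak b_{\psi_N}(x,x)\ge\tfrac12\|x\|_\Sigma^2-C\|x\|^2,\qquad|\mathfrak b_{\psi_N}(x',x)|\le C\|x'\|_\Sigma\|x\|_\Sigma .\tag{16}
$$

The same bounds hold for $\mathfrak b_\psi$.

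Let $x=(u,v)$ solve (3) or (5) with $\omega$ non-real. Both forms are Hermitian, so both vanish on $(x,x)$, and $\|x\|_\Sigma^2\le2C\|x\|^2$. Testing with $x'=(u,-v)$ gives $|\omega|\,\|x\|^2\le C\|x\|_\Sigma^2\le 2C^2\|x\|^2$. All non-real eigenvalues therefore lie in one fixed disc.

For any eigenvalue with $|\omega|\le R$, (16) gives $\|x\|_\Sigma^2\le2(C+R)\|x\|^2$. Since $\|x\|^2_\Sigma\ge|m|\,\|x\|^2$, only finitely many sectors contribute, independently of $N$. It remains to prove the first statement in a fixed sector; the second then follows.

Represent $\mathfrak b_\psi$, $\mathfrak b_{\psi_N}$ and $\mathfrak s$ on the Hilbert space $X$ by operators $1+\mathcal K$, $1+\mathcal K_N$ and $S$. By (2), $\mathcal K$ and $S$ are compact and $\|\mathcal K_N-\mathcal K\|=O(\varepsilon_N)$. By Theorem 1, the orthogonal projections $P_N$ onto $X_N$ tend strongly to 1. Therefore

$$
P_N\mathcal K_NP_N\to\mathcal K,\qquad P_NSP_N\to S\qquad\text{in norm.}
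$$

Choose a non-real $\omega_0$ outside $\overline\Omega$ and outside the fixed disc. By the Fredholm alternative, $1+\mathcal K-\omega_0S$ is invertible. Hence

$$
\big(1+P_N(\mathcal K_N-\omega_0S)P_N\big)^{-1}P_NSP_N\ \to\ (1+\mathcal K-\omega_0S)^{-1}S\tag{17}
$$

in norm. These compact operators are the resolvents of (5) and (3). Their nonzero eigenvalues are the numbers $1/(\omega-\omega_0)$, with the same multiplicities. Under norm convergence, the Riesz projections for a contour in the resolvent set of the limit converge in norm, and so eventually have the same rank [10, Ch. IV, §3]. This proves the first statement.

By Proposition 2, only the last claim of the third statement remains. Let $\mathcal C_N$ represent $\mathfrak c_N$, extended by zero on $X_N^\perp$. It vanishes on $V_N\times\overline{V_N}$ and has norm $\theta_N\le\theta<1$. By Theorem 1, $\mathcal C_N\to0$ strongly. So $(1+\mathcal C_N)^{-1}$ is uniformly bounded and tends strongly to 1. Multiplying the eigenvalue equation by this operator does not change the norm limits of the compact terms, and (17) follows as before. The bounds (16) persist with $\frac12$ replaced by $(1-\theta)/2$. ∎

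## 3. Dynamics

Completeness also controls the nonlinear evolution, provided the widths are held at their stationary values. Let

$$
Z_N=\bigoplus_{|m|\le m_N,\ p=0,1}Y_{m,p}V_N,\qquad m_N\to\infty .
$$

The couplings $g$ and $D$ may now be arbitrary $C^1$ functions of time, as in a ramp of the scattering length. Write $\mathcal N(u)=\Phi[|u|^2]u$. The TDVP on $Z_N$ is

$$
\langle f,\,i\dot u_N-H_0u_N-\mathcal N(u_N)\rangle=0\quad\text{for all }f\in Z_N.
$$

It conserves the norm, so its solutions are global.

**Theorem 3.** *Let $V_N$ be as in Theorem 1. Let $u\in C^2([0,T],\Sigma)$ solve (1), and let $u_N(0)\to u(0)$ in $\Sigma$. Then $u_N\to u$ in $\Sigma$, uniformly on $[0,T]$.*

No symmetry or stability of $u$ is assumed. The theorem thus covers an angular collapse [11] on any interval on which the solution is smooth.

*Proof.* We use a relative energy estimate. Let $w$ be the $\Sigma$-orthogonal projection of $u$ onto $Z_N$. By Theorem 1, $w\to u$ in $C^2([0,T],\Sigma)$. Consequently

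$$
\varrho=i(\dot w-\dot u)+\mathcal N(u)-\mathcal N(w)
$$

has a norm $\delta_N\to0$ in $C^1([0,T],\Sigma^*)$. For $f\in Z_N$ we have $\langle f,H_0w\rangle=\langle f,H_0u\rangle$. So the error $e=u_N-w\in Z_N$ obeys

$$
\langle f,i\dot e\rangle=\langle f,\,H_0e+\mathcal N(w+e)-\mathcal N(w)-\varrho\rangle.\tag{18}
$$

Let $I$ be the interaction energy, and put

$$
G=I(w+e)-I(w)-I'(w)e,\qquad \mathcal H=\|e\|_\Sigma^2+G-2\operatorname{Re}\langle e,\varrho\rangle .
$$

By (18), the derivative of $\mathcal H$ with respect to $e$ in the direction $\dot e$ is $2\operatorname{Re}\langle\dot e,i\dot e\rangle=0$. Hence $\dot{\mathcal H}=\partial_\tau G-2\operatorname{Re}\langle e,\dot\varrho\rangle$, where $\partial_\tau$ is taken at fixed $e$.

The function $G$ consists of terms of degree two to four in $e$. As long as $\|e\|_\Sigma\le1$, (2) and (18) give

$$
|G|+|\partial_\tau G|\le C\|e\|_4^2,\qquad \frac d{d\tau}\|e\|^2\le C\|e\|_4^2+2\delta_N\|e\|_\Sigma .
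$$

For a large constant $\Lambda$, the quantity $y=\mathcal H+\Lambda(\|e\|^2+\delta_N^2)$ therefore satisfies $y\ge\frac14\|e\|_\Sigma^2+\delta_N^2$ and $\dot y\le Cy$. Since $y(0)\to0$, Gronwall's inequality keeps $\|e\|_\Sigma$ below 1 for large $N$ and shows that it tends to zero uniformly. ∎

## 4. Conclusion and outlook

The agreement observed in [3] for the lowest modes extends to the entire Bogoliubov spectrum as the number of Gaussians grows. It includes eigenfunctions and roton growth rates. For all $m\neq0$, the modes for which the ansatz was introduced, the method needs no modification. No condition on the positions of the optimised widths is required, because the interacting condensate forces them to form a complete set.

Several points remain open.

- The proof gives no rate of convergence for the excitations.
- We have not proved the strict inequality $\limsup\theta_N<1$, so the result for the unmodified Jacobian in the sector $(0,0)$ is conditional.
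- We do not show that the energy minimum is attained by distinct Gaussians for every $N$. If it is not, Theorems 1 and 2 still apply to near-minimisers through (5).
- Dipolar condensates in spherical traps, the exceptional points in (D), and contact interactions with rational $\lambda\ne1$ are not covered.
- Theorem 3 does not treat time-dependent widths.

## Appendix A. Auxiliary estimates

### A.1. Regularity and far field

Since $\psi\in L^6$ and $\Phi[\cdot]$ is bounded on $L^3$, we have $\Phi\psi\in L^2$, so $\psi\in D(H_0)$. If $\psi\in D(H_0^{l/2})$ with $l\ge2$, then $\Phi$ lies in the Sobolev algebra $H^l$. Hence $\Phi\psi\in D(H_0^{l/2})$ and $\psi\in D(H_0^{l/2+1})$. Thus $\psi$ is a Schwartz function.

For a smooth function $f$ that is even in $z$, we have $\partial_tf=\frac12\int_0^1(\partial_z^2f)(\vartheta z)\,d\vartheta$, and likewise for $\partial_s$. So $F$ is smooth on $Q$, and all its derivatives decay rapidly. The multipole expansion of $K*\psi^2$ may be differentiated, and together with this formula it gives

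$$
\partial_t^i\Phi=D\,\partial_t^iK+O\big((s+t)^{-2-i}\big).\tag{A1}
$$

**Lemma A1.** *Let $\lambda>1$, and let $d,d'$ be positive integers. Let $U$ be smooth on $Q$, with $e_0U\to0$ at infinity and*

$$(L_{d,d'}+\Phi-2\gamma)U=O(n^\beta).$$

*Then $U=O(n^\beta)$ if $\beta>\gamma$, and $U=O(n^\gamma)$ if $\beta<\gamma$. Moreover, $A\asymp n^\alpha$.*

*Proof.* Regard $s$ and $t$ as squared radii in $\mathbb R^d$ and $\mathbb R^{d'}$. Conjugation by $e_0$ turns the operator into

$$-\tfrac12\Delta+\tfrac12(s+\lambda^2t)+\Phi+\text{const}.$$

Its potential is positive for large $n$, so the comparison principle holds there. By scaling and (A1), for any real $\nu$,

$$
(L_{d,d'}+\Phi-2\gamma)\,n^\nu=2(\nu-\gamma)\,n^\nu+O(n^{\nu-1}).
$$

For $\beta>\gamma$, a large multiple of $n^\beta$ is a supersolution dominating $\pm U$. For $\beta<\gamma$, use $n^\gamma-n^{\gamma-\delta}$ with $0<\delta<\min(1,\gamma-\beta)$. Finally, $n^\alpha+n^{\alpha-1/2}$ is a subsolution of (7) for large $n$. Since $A>0$, a small multiple of it bounds $A$ from below. ∎

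In particular, $|F|\le Ce^{-c(s+t)}$ for some $c>0$.

### A.2. Rescaled limits

**Lemma A2.** *Let $\kappa\not\equiv0$ be continuous and exponentially decaying on $Q$. Let $U$ be continuous and polynomially bounded, with $\kappa\star U=0$. Let $w>0$, and suppose that $U_R=R^{-\beta}U(Rs,R^wt)$ is bounded on compact subsets of the open quadrant, uniformly in $R\ge1$. Then every weak-$*$ limit $U_\infty$ as $R\to\infty$ satisfies $P(\partial_s,\partial_t)U_\infty=0$. Here $P$ is a nonzero polynomial whose monomials $\partial_s^i\partial_t^j$ all have the same value of $i+wj$.*

*Proof.* The Laplace transform of $\kappa$ is analytic near the origin and not identically zero. So some moment $\kappa_{ij}=\int\kappa\,\eta_1^i\eta_2^j\,d\eta$ is nonzero. Let $q$ be the least value of $i+wj$ among the nonzero moments, and put

$$P=\sum_{i+wj=q}\frac{\kappa_{ij}}{i!\,j!}\,\partial_s^i\partial_t^j.$$

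Let $\chi$ be a test function in the open quadrant, and $\eta_R=(\eta_1/R,\eta_2/R^w)$. Then

$$
0=\iint\kappa(\eta)\,U_R(\xi)\,\chi(\xi-\eta_R)\,d\xi\,d\eta .
$$

The region $|\eta|>R^{\min(1,w)/2}$ contributes $O(R^{-\infty})$. In the remaining region $\eta_R\to0$ uniformly, so $\xi$ stays in a fixed compact set. Taylor expansion of $\chi$ to sufficiently high order gives

$$0=R^{-q}\Big(\int U_R\,P(-\partial)\chi\,d\xi+o(1)\Big).$$

The claim follows as $R\to\infty$. ∎

### A.3. Removal of very broad Gaussians

**Lemma A3.** *For an admissible sequence there are $U_N\in V_N$ with $\|(1+s+t)^q(U_N-F)\|_{L^2(Q)}\to0$ for every $q$.*

The proof uses Blaschke factors of the half plane. The estimate (A3) below is a Bernstein-type inequality of the kind known for model spaces [12], and we prove it directly.

*Proof.* Write $\psi_N=F_N(s,t)$. The volume element is $\pi t^{-1/2}ds\,dt$, and $(1+t)t^{-1/2}\ge2$. Hence $\|F_N-F\|_{L^2(Q)}\le C\varepsilon_N$.

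For $\operatorname{Re}a>0$ and a function $f$ on $[0,\infty)$, define

$$
h(s)=\int_0^\infty e^{-\bar a\sigma}f(s+\sigma)\,d\sigma,\qquad M_af=f-2(\operatorname{Re}a)\,h .
$$

The operator $M_a$ multiplies $e^{-a's}$ by $(a'-a)/(a'+\bar a)$. In this proof let $\|f\|_\nu=\|e^{\nu s}f\|$ for $\nu\ge0$. From $h'=\bar ah-f$, an integration by parts gives

$$
\|M_af\|_\nu^2=\|f\|_\nu^2-2(\operatorname{Re}a)|h(0)|^2-4\nu(\operatorname{Re}a)\|h\|_\nu^2,\tag{A2}
$$

and also $\|h\|_\nu\le\|f\|_\nu/\operatorname{Re}a$. For $\nu=0$, (A2) shows that $M_a$ is a contraction on $L^2$.

Now let $f$ be a sum of at most $N$ exponentials $e^{-a_js}$ with $\operatorname{Re}a_j\ge N^{-2}$, and take $\nu=1/(8N^3)$. Put $f_0=f$ and $f_j=M_{a_j}f_{j-1}$, so that the last $f_j$ is zero. Using (A2) for $\nu$ and for $0$,

$$
\Big(1-\frac1{2N}\Big)\|f_{j-1}\|_\nu^2\le\|f_j\|_\nu^2+\big(\|f_{j-1}\|_0^2-\|f_j\|_0^2\big).
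$$

The brackets on the right are non-negative and sum to $\|f\|_0^2$. Since $(1-1/2N)^N\ge\frac12$, iteration yields

$$
\|f\|_\nu^2\le2\|f\|_0^2.\tag{A3}
$$

Let $M$ be the product of all $M_{a_k}$ with $\operatorname{Re}a_k<N^{-2}$, acting in $s$, and all $M_{b_k}$ with $\operatorname{Re}b_k<N^{-2}$, acting in $t$. Put $U_N=MF_N$. Then $U_N\in V_N$, all its exponents have real part at least $N^{-2}$, and

$$\|U_N-MF\|_{L^2(Q)}\le C\varepsilon_N.$$

In the norm $\sup e^{c(s+t)}|\cdot|$, each factor of $M$ differs from the identity by at most $2/(cN^2)$. There are at most $2N$ factors, so $MF\to F$ in this norm.

It remains to estimate $(1+s+t)^q(U_N-MF)$. On the square $s,t\le N^4$, its $L^2$ norm is $O(N^{4q}\varepsilon_N)$, which tends to zero. By (A3), applied in each variable, $e^{\nu\max(s,t)}U_N$ is bounded in $L^2(Q)$. The same is true of $e^{\nu\max(s,t)}MF$. So outside the square the norm is $O(N^{4q}e^{-N/8})$. ∎

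## Appendix B. Structure of the Jacobian

The appearance of a second-derivative term in the linearised TDVP is well known [8]. We determine it for the ansatz (4).

*Proof of Proposition 2.* Denote the parameters by $y_i$; the ansatz is holomorphic in them. In the frame rotating with $\mu_N=\mu_{\psi_N}$, the TDVP reads

$$\langle\partial_i\Psi,\,i\dot\Psi-(H_\Psi-\mu_N)\Psi\rangle=0.$$

At $d=\zeta=0$ the vectors $\partial_i\Psi$ are linearly independent and span $\bigoplus_{m,p}Y_{m,p}W_N$. The point is a fixed point if and only if the residual $r_N=(H_{\psi_N}-\mu_N)\psi_N$ is orthogonal to this space. As $r_N$ is axisymmetric and even, this just means $r_N\perp T_N$. In particular, local minima of the energy are fixed points.

Let $f=\sum\delta y_j\,\partial_j\Psi$ and $f'=\sum\delta y_i'\,\partial_i\Psi$. Linearisation gives

$$
\big\langle f',\,i\dot f-(H_{\psi_N}-\mu_N)f-\psi_N\Phi[\bar\psi_Nf+\psi_N\bar f]\big\rangle=C_N(f',f),\tag{B1}
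$$

where $C_N(f',f)=\sum_{i,j}\overline{\delta y_i'}\;\overline{\delta y_j}\,\langle\partial_i\partial_j\Psi,r_N\rangle$.

Second derivatives that involve two different Gaussians, or two parameters $d$, are zero. Most of the others are orthogonal to $r_N$:

- Those with one parameter $d$ have $m\neq0$.
- Of the rest, those with exactly one $\zeta_k$ are odd in $z$.
- The derivative $\partial_{\zeta_k}^2\Psi=c_k\,t\,G_k$ lies in $T_N$.
- Those with a $\gamma_k$ are tangent vectors.

Only derivatives with respect to two widths remain, so

$$
C_N(f',f)=\sum_k\big\langle c_k(s\,\delta a_k'+t\,\delta b_k')(s\,\delta a_k+t\,\delta b_k)G_k,\ r_N\big\rangle .
$$

This form acts only in the sector $(0,0)$ and vanishes if $f$ or $f'$ lies in $V_N$.

To complexify (B1), replace $(f,\bar f)$ by an independent pair $(u,v)e^{-i\omega\tau}$. The problem splits into sectors and becomes (5), with the additional term

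$$
\mathfrak c_N(x',x)=C_N(u',\bar v)+\overline{C_N(\bar v',u)}\tag{B2}
$$

on the left-hand side. ∎

Finally, we show that $\limsup\theta_N\le1$ at local minima, under the assumptions of Theorem 1. The form $C_N$ is symmetric and has norm $\theta_N$. If $\theta_N>0$, there is therefore an $f_N\in T_N$, orthogonal in $\Sigma$ to $V_N$, with $\|f_N\|_\Sigma=1$ and $C_N(f_N,f_N)=-\theta_N$. By Theorem 1, $f_N\rightharpoonup0$, so $f_N\to0$ in $L^2$ and $L^4$. The second-order term of $E-\mu_N\|\cdot\|^2$ in the direction $f_N-\langle\psi_N,f_N\rangle\psi_N$ is then $1-\theta_N+o(1)$. At a constrained local minimum it is non-negative, which proves the claim.
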